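\documentclass{svproc}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nw}[1]{\|#1\|_\omega}

\begin{document}
\mainmatter
\title{All periodic matrix product symmetries of a frustration-free spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{All periodic matrix product symmetries}
\institute{}
\maketitle

\begin{abstract}
Sinha, Singh, Padmanabhan, Hao and Korepin found two non-invertible symmetries of a frustration-free chain $H_{af}$ and showed that its ground states break them. We determine all periodic matrix product symmetries of this chain, and of $H_{af}+gH_{fa}$ for every real $g\neq\pm1$, for any bond dimension and any period. On long rings they are generated by the two known operators and the translation. Consequently, in the frustration-free range, a symmetry with a normal tensor is spontaneously broken exactly when it is non-invertible. None of these Hamiltonians has a Kramers--Wannier-like duality, and their only normal matrix product eigenstates are two product states.
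\keywords{Non-invertible symmetry, Spontaneous symmetry breaking, Matrix product operators, Algebraic quantum theory}
\end{abstract}

\section{Introduction}
A non-invertible symmetry of a spin chain is usually presented as a matrix product operator (MPO) that commutes with the Hamiltonian. The Kramers--Wannier operator has this form, as does any symmetry that comes with a topological defect \cite{SSS,SS}. Checking a proposed MPO is a finite calculation. Showing that a list of symmetries is complete is harder, because a missing one could have arbitrarily large bond dimension. We solve this problem for the chain studied in \cite{source} and for the deformation proposed there.

On a ring of $N$ spins $\frac12$ consider
\begin{equation}
H_g=H_{af}+gH_{fa}=\sum_{j=1}^N h_j,\qquad h_j=A_jF_{j+1}+gF_jA_{j+1},
\end{equation}
where $a,f,g\in\mathbb R$ and
\begin{equation}
A=\frac1{1+a^2}\begin{pmatrix}1&a\\a&a^2\end{pmatrix},\qquad
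F=\frac1{1+f^2}\begin{pmatrix}1&f\\f&f^2\end{pmatrix}.
\end{equation}
In the eigenbasis of $A$, the case $g=0$ is the symmetrized generator of the East model \cite{JE}. We assume throughout that $a\ne f$ and $af\ne-1$, since otherwise $A$ and $F$ commute and the chain is classical. With $Y=\sigma^y$ we then have
\begin{equation}
C\equiv[A,F]=\mathrm i\kappa Y,\qquad \kappa=\frac{(f-a)(1+af)}{(1+a^2)(1+f^2)}\neq0 .
\end{equation}
Let $\ket{0_a},\ket{0_f}$ be real unit null vectors of $A,F$. Their overlap $c$ satisfies $0<|c|<1$. Putting $Z=(A+F-1)/c$, one checks that
\begin{equation}\label{eq:YZ}
YAY=1-A,\qquad YFY=1-F,\qquad Z^2=1,\qquad ZAZ=F .
\end{equation}
Every $h_j$ annihilates $\ket{g_a}=\ket{0_a}^{\otimes N}$ and $\ket{g_f}=\ket{0_f}^{\otimes N}$.

Ref.~\cite{source} treats $g=0$, where the chain is in a gapped phase of the Bravyi--Gosset classification \cite{BG}. Its main result is that the non-invertible symmetries $S_a=\ket{g_a}\bra{g_a}$ and $S_f=\ket{g_f}\bra{g_f}$ are spontaneously broken. It leaves open whether the chain has other symmetries, such as a hidden invertible one that explains the degeneracy. It also asks for Kramers--Wannier-like dualities at the gapless values of $g$.

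Existing results do not decide these questions. Garre Rubio, Moln\'ar, Schuch and Verstraete \cite{GMSV} reduce the symmetry condition for an injective MPO to a local equation, which must then be solved in each bond dimension. New MPO symmetries are still being found even for Heisenberg chains \cite{Yashin}. Shiraishi's method \cite{Shiraishi} and its extensions \cite{SCS,DHM} exclude conserved sums of local terms, but an MPO symmetry is in general not such a sum. We know of no earlier classification, over all bond dimensions, for a chain that is not known to be integrable. From \cite{Shiraishi} we borrow the idea of following the longest operator strings in commutators with the Hamiltonian. We apply it to the local operators that annihilate the MPO. These annihilators underlie the parent Hamiltonian construction \cite{FNW,PVWC} and are also used to describe symmetries in \cite{SS}.

\section{Classification of the symmetries}
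Divide the chain into cells of $P$ sites, with a cell boundary between sites $0$ and $1$. A tensor $M$ of period $P$ and bond dimension $D$ is a $D\times D$ matrix whose entries are operators on one cell. For an interval $W$ of whole cells, containing $|W|$ sites, let $M_W$ be the product of these matrices along $W$. For $N$ divisible by $P$, the \emph{periodic MPO} generated by $M$ is
\begin{equation}\label{eq:MPO}
O_N=\Tr M_{[1,N]},
\end{equation}
with the trace taken over $\mathbb C^D$. The tensor and its MPO are \emph{normal}, with injectivity length $\ell$, if the map $B\mapsto\Tr(BM_W)$ on $D\times D$ matrices is injective for $|W|=\ell$. Normal MPOs are the irreducible constituents of periodic MPOs. Let $T$ be the translation, $TX_jT^{-1}=X_{j+1}$.

\begin{theorem}\label{th:normal}
Let $g\ne\pm1$, and let $M$ be normal with injectivity length $\ell$. If $[O_N,H_g]=0$ for one $N\ge5\ell$, then $O_N$ is a multiple of one of
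\begin{equation}\label{eq:list}
T^k\ \ (k\in\mathbb Z),\qquad S_a,\qquad S_f,\qquad S_aS_f,\qquad S_fS_a .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:all}
Let $g\neq\pm1$. For all $D$ and $P$ there is an $N_0$ with the following property. If $N\ge N_0$, every periodic MPO of bond dimension $D$ and period $P$ that commutes with $H_g$ is a linear combination of the operators \eqref{eq:list}.
\end{theorem}

All the operators \eqref{eq:list} commute with $H_g$. The last four are nonzero multiples of $\ket{g_x}\bra{g_y}$ with $x,y\in\{a,f\}$. Theorem~\ref{th:normal} concerns a single ring, so the tensor may depend on $N$, and $D$ may be as large as $2^{N/5}$. The condition on $g$ is necessary: by \eqref{eq:YZ}, $Z^{\otimes N}$ commutes with $H_1$ and $Y^{\otimes N}$ commutes with $H_{-1}$.

We prove Theorem~\ref{th:normal} in five steps. If $|g|>1$ we write $H_g=g(H_{fa}+g^{-1}H_{af})$ and exchange $a$ with $f$. We may therefore assume $|g|<1$.

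\paragraph{Step 1. The ideal of local annihilators.}
Regard $O_N$ as a vector $\Psi_N$ on a ladder with two legs, $+$ and $-$. An operator $X$ of the chain acts on leg $+$ as $X^+:O\mapsto XO$ and on leg $-$ as $X^-:O\mapsto OX^{\mathsf T}$. Since $H_g$ is real and symmetric, our hypothesis reads $(H_g^+-H_g^-)\Psi_N=0$. On the algebra of local operators of the infinite ladder define the derivation
\[
\delta(r)=\sum_j[h_j^+-h_j^-,r].
\]

The same tensor defines $\Psi_N$ on every longer ring. Let $\G_W$ be the space of all vectors $\Tr(BM_W)$, and let $p_W$ project onto $\G_W^\perp$. We use three standard facts about normal tensors \cite{FNW,PVWC,RMP}.
\begin{enumerate}
\item[(a)] If $|W|\ge\ell$, then $\dim\G_W=D^2$. If $N\ge|W|+\ell$, the reduced density matrix of $\Psi_N$ on $W$ has range $\G_W$.
\item[(b)] If $|W|\ge2\ell$, then $\G_W$ is the common kernel of the $p_{W'}$ with $W'\subset W$ and $|W'|=2\ell$.
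\item[(c)] The normalized vectors $\Psi_N$ converge to a $P$-periodic state $\omega$, whose density matrix on $W$ has range $\G_W$. For $r,s$ supported in intervals at distance $d$, we have $|\omega(rs)-\omega(r)\omega(s)|\le{\rm const}\cdot\lambda^d\|r\|\|s\|$ with $\lambda<1$.
\end{enumerate}
Put $\nw r=\omega(r^\dagger r)^{1/2}$, and let $\I$ be the set of local $r$ with $\nw r=0$. This is a left ideal, and $1\notin\I$. By (a) and (c),
\begin{equation}\label{eq:test}
r\in\I\iff r\Psi_N=0\qquad(r\text{ supported in }W,\ \ N\ge|W|+\ell).
\end{equation}
By (b), the left ideal $\I$ is generated by the $p_W$ with $|W|=2\ell$. For such $W$, the operator $\delta(p_W)$ is supported on at most $2\ell+2P\le4\ell$ sites, and it annihilates $\Psi_N$ on the given ring. It lies in $\I$ by \eqref{eq:test}, and the Leibniz rule gives
\begin{equation}\label{eq:inv}
\delta(\I)\subset\I .
\end{equation}
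The commutation hypothesis enters the rest of the proof only through \eqref{eq:inv}.

\paragraph{Step 2. Long strings.}
A \emph{cut} $(i,i')$ divides leg $+$ after site $i$ and leg $-$ after site $i'$. Its \emph{offset} is $i-i'$. Let $r\in\I$ be supported to the left of one cut, and let $s\in\I$ be supported to the right of a cut with the same offset. For $X\in\{A,F\}$ write $r_X^\pm=[X^\pm,r]$, with $X$ on the last site of leg $\pm$ before the first cut. Likewise write $s_X^\pm=[X^\pm,s]$, with $X$ on the first site after the second cut. Set
\[
x^\pm=\nw{r_A^\pm}\nw{s_F^\pm},\qquad y^\pm=\nw{r_F^\pm}\nw{s_A^\pm}.
\]
These numbers are unchanged when $s$ and its cut are shifted by a multiple of $P$. We can thus take the cuts to be $(i,i')$ and $(i+n,i'+n)$ with $n$ arbitrarily large.

By \eqref{eq:inv}, $[\delta^{n+1}(r),s]\in\I$. Expand $\delta^{n+1}(r)$ into nested commutators of bond terms. Each bond term extends the support by at most one site, on one leg. Only two nested commutators can therefore reach $s$, namely those that advance along a single leg at every step. We have $[h_j,F_j]=C_jF_{j+1}$ and $[h_j,A_j]=-gC_jA_{j+1}$, so the one on leg $+$ is
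\[
C_{i+1}\cdots C_{i+n}\bigl([A_i,r]F_{i+n+1}+g(-g)^n[F_i,r]A_{i+n+1}\bigr).
\]
The one on leg $-$ has the same form with an extra sign $(-1)^{n+1}$. Let $\mathcal Y^\pm$ be the product of $Y$ over the $n$ sites of leg $\pm$ between the cuts. Dividing by $(\mathrm i\kappa)^n$, we obtain
\begin{equation}\label{eq:string}
\mathcal Y^+\bigl(r_A^+s_F^++g(-g)^nr_F^+s_A^+\bigr)
-(-1)^n\mathcal Y^-\bigl(r_A^-s_F^-+g(-g)^nr_F^-s_A^-\bigr)\in\I .
\end{equation}

Let $\theta^\pm$ be conjugation by $Y$ on every site of leg $\pm$. Take any local operator $t$ and shift it by a multiple of $P$ to the middle of the string. Then $t\mathcal Y^\pm=\mathcal Y^\pm\theta^\pm(t)$. Multiply \eqref{eq:string} on the left by $t$. The two resulting terms have equal seminorms, and the unitary factors $\mathcal Y^\pm$ do not affect these seminorms. Letting $n\to\infty$ and using (c) and $|g|<1$ gives
\begin{equation}\label{eq:norms}
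\nw{\theta^+(t)}\,x^+=\nw{\theta^-(t)}\,x^- .
\end{equation}
The choice $t=1$ shows $x^+=x^-$. If this number is nonzero, \eqref{eq:norms} shows that $\theta=\theta^+\theta^-$ preserves $\I$.

If it is zero, then $r_A^\pm s_F^\pm\in\I$, because the two factors commute and one of them lies in $\I$. For $g\neq0$ we remove these terms from \eqref{eq:string}, divide by $g(-g)^n$, and obtain \eqref{eq:norms} with $y^\pm$ in place of $x^\pm$. We conclude that either $\theta$ preserves $\I$, or
\begin{equation}\label{eq:zero}
x^\pm=0\quad\text{and}\quad gy^\pm=0\qquad\text{for all choices of $r,s$ and their cuts.}
\end{equation}

\paragraph{Step 3. Translations.}
Suppose that $\theta$ preserves $\I$. By \eqref{eq:YZ},
\[
\delta-\theta\delta\theta=(1+g)\zeta,\qquad
\zeta(r)=\sum_j[(A_j+F_j)^+-(A_j+F_j)^-,r].
\]
So $\zeta$ preserves $\I$. It does not enlarge supports, so $\exp(\mathrm i\pi\zeta/2c)$ preserves $\I$ as well. This map is conjugation by $Z$ on every site, and it exchanges $A$ and $F$. It turns $\delta$ into the derivation $\tilde\delta$ of $H_{fa}+gH_{af}$. Hence $\I$ is preserved by $(\delta-g\tilde\delta)/(1-g^2)$, which is the derivation of $H_{af}$.

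In the present case we may therefore replace $g$ by $0$, and we do so. If $x^\pm$ always vanishes, then \eqref{eq:zero} holds. Otherwise fix $r,s$ with $x^+\ne0$, and let $k$ be the offset of their cuts. Equation \eqref{eq:string} becomes
\[
Q^++Q^-\in\I,\qquad Q^+=\mathcal Y^+r_A^+s_F^+,\qquad Q^-=-(-1)^n\mathcal Y^-r_A^-s_F^- .
\]
The derivation $\delta'=[\zeta,\delta]$ also preserves $\I$. It is given by
\[
\delta'(r)=\sum_j[w_j^++w_j^-,r],\qquad w_j=A_jC_{j+1}-C_jF_{j+1}.
\]
Repeat Step 2 with $\delta^{n-q}\delta'\delta^q$ in place of $\delta^{n+1}$, where $0<q<n$. With $j=i+q$, the string on leg $+$ changes only at sites $j$ and $j+1$. There $C_jC_{j+1}$ is replaced by
\[
[F,C]_jC_{j+1}+C_j[A,C]_{j+1}=b_jC_jC_{j+1},\qquad b_j=(2F_j-1)+(2A_{j+1}-1).
\]
Leg $-$ changes in the same way, and its sign is now $(-1)^n$. Thus $b_j^+Q^+-b_{j-k}^-Q^-\in\I$, and so $(b_j^++b_{j-k}^-)Q^+\in\I$. Since $b_j^+$ anticommutes with $\mathcal Y^+$, this gives
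\[
(b_j^+-b_{j-k}^-)\,r_A^+s_F^+\in\I .
\]
Let $n\to\infty$, keeping $j$ near the middle of the string and in a fixed class modulo $P$. By (c) and $x^+\neq0$, we find $b_j^+-b_{j-k}^-\in\I$ for every $j$.

The local operators $X$ of the chain with $X^+-(T^{-k}X^{\mathsf T}T^k)^-\in\I$ form an algebra. We have just shown that it contains every $b_j$. It then contains $[b_{j-1},b_j]=4C_j$ and $[b_j,C_j]=2(2F_j-1)C_j$, which generate all operators on site $j$. So $\omega$ is a product of Bell pairs joining site $j$ of leg $+$ to site $j-k$ of leg $-$.

The rank of this state on a long interval is $4^{|k|}=D^2\le4^\ell$, so $|k|\le\ell$. Now \eqref{eq:test} applies on the given ring and yields $X_jO_N=O_NX_{j-k}$ for all one-site operators $X$. Hence $O_N\propto T^k$.

\paragraph{Step 4. Closed cuts.}
It remains to treat the case \eqref{eq:zero}. In Steps 4 and 5, the operators $A_j,F_j,C_j$ act on leg $+$. Call $X\in\{A,F\}$ \emph{left-closed} at the cut $(i,i')$ if $rX_i\in\I$ for all $r\in\I$ to the left of the cut. Call it \emph{right-closed} there if $sX_{i+1}\in\I$ for all $s\in\I$ to the right of the cut. We claim that
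\begin{equation}\label{eq:copy}
\begin{aligned}
X\text{ left-closed}&\ \Longrightarrow\ X_i-R\in\I\text{ for some local $R$ to the right of the cut},\\
X\text{ right-closed}&\ \Longrightarrow\ X_{i+1}-L\in\I\text{ for some local $L$ to the left of the cut}.
\end{aligned}
\end{equation}
To see the first statement, take a very long ring. Let $\Lambda'$ consist of the sites from the cut to a fixed cell boundary at least $\ell$ sites beyond both $i$ and $i'$. Its complement $\Lambda$ can be regarded as lying to the left of the cut. Let $\Pi$ project onto the Schmidt space of $\Psi_N$ in $\Lambda$. By \eqref{eq:test}, $1-\Pi\in\I$, and so $(1-\Pi)X_i\Psi_N=0$. Thus $X_i$ preserves this Schmidt space, and $X_i\Psi_N=R\Psi_N$ for some $R$ acting on $\Lambda'$. Equation \eqref{eq:test} gives $X_i-R\in\I$. The second statement is the mirror image of the first.

Since $x^+$ always vanishes, for each $k$ either $A$ is left-closed at all cuts of offset $k$, or $F$ is right-closed at all of them. However, $A$ cannot be left-closed at $(i,i')$ while $F$ is right-closed at $(i-1,i')$. If both held, \eqref{eq:copy} would put the invertible operator
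\[
[A_i-R,F_i-L]=C_i
\]
in $\I$. So if $A$ is left-closed at all cuts of offset $k$, it is left-closed at all cuts of offset $k-1$. It is also left-closed at offset $k+1$, because an operator to the left of $(i,i'-1)$ is to the left of $(i,i')$. Therefore
\begin{equation}\label{eq:alt1}
\text{$A$ is left-closed at every cut, or $F$ is right-closed at every cut.}
\end{equation}
If $g\ne0$, the same argument applied to $y^+=0$ shows that
\begin{equation}\label{eq:alt2}
\text{$F$ is left-closed at every cut, or $A$ is right-closed at every cut.}
\end{equation}
Reflecting the chain and exchanging $a$ with $f$ preserves $H_g$ and interchanges the alternatives in \eqref{eq:alt1}. We may thus assume that $A$ is left-closed at every cut. We now show that it is also right-closed at every cut.

Suppose first that $g=0$. Let $\I_i$ consist of the elements of $\I$ that act trivially on the sites $j>i$ of leg $+$. Let $\delta_i$ be $\delta$ with the term $h_i^+$ omitted. For $r\in\I_i$ we have $\delta_i(r)=\delta(r)-F_{i+1}[A_i,r]\in\I$, so $\delta_i$ preserves $\I_i$. Consider the algebra of local operators $X$ on the sites $j\le i$ of leg $+$ with $\I_iX\subset\I_i$. It contains $A_i$, and by the Leibniz rule it is stable under $\delta_i$. If it contains $A_j$, then it contains
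\[
\delta_i(A_j)^2=(A_{j-1}C_j)^2=-\kappa^2A_{j-1}.
\]
So it contains all $A_j$ with $j\le i$. As $i$ is arbitrary, $\I A_j\subset\I$ for all $j$, and $A$ is right-closed.

For $g\neq0$, and again in Step 5, we use the following setting. Fix a large $J$, and consider the finitely many operators supplied by \eqref{eq:copy} at the cuts $(j,0)$ and $(j,1)$ with $|j|\le J+1$. Take $\Psi=\Psi_N$ on a ring much longer than their supports, and open the ring at a distant cell boundary. Each cut $(j,0)$ then divides the ladder into two parts. Let $d_j$ be the corresponding Schmidt rank of $\Psi$, so that $d_0\le D^2$.

If $F$ were left-closed at every cut, the left Schmidt space at $(j,0)$ would be invariant under $A_j$ and $F_j$, and hence under all operators on that site. This would give $d_j=2d_{j-1}$ and $d_0\ge2^J$, which is false for large $J$. By \eqref{eq:alt2}, $A$ is right-closed at every cut.

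\paragraph{Step 5. Rank-one operators.}
By Step 4, for $|j|\le J$ there are commuting operators
\[
r=A_j-L_j\in\I,\qquad s=A_j-R_j\in\I,
\]
with $L_j$ to the left of $(j-1,0)$ and $R_j$ to the right of $(j,1)$. Fix $|j|<J$. Since $\delta(rs)\in\I$, we have $rs(H_g^+-H_g^-)\Psi=0$. A term of the Hamiltonian that commutes with $r$ or with $s$ contributes nothing to this equation. This removes all terms on leg $-$, none of which meets both supports, and all terms on leg $+$ that do not contain $F_j$. It also removes the part of $F_j$ that commutes with $A_j$. Writing $F_j^{\rm off}\neq0$ for the off-diagonal part of $F_j$ in the eigenbasis of $A_j$, we are left with
\begin{equation}\label{eq:off}
rs\,F_j^{\rm off}(A_{j-1}+gA_{j+1})\Psi=0 .
\end{equation}

Decompose $\Psi=\sum_{e=0,1}\ket e_j\otimes\Phi_e$, where $A\ket e=e\ket e$. Each $\Phi_e$ is a bipartite vector, shared between the region to the left of $(j-1,0)$ and the region to the right of $(j,0)$. Call its two Schmidt spaces $V_e$ and $V_e'$. Since $r\Psi=s\Psi=0$, the operator $L_j$ equals $e$ on $V_e$, and $R_j$ equals $e$ on $V_e'$. The Schmidt spaces of $\Psi$ in these two regions are therefore the direct sums
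\[
V=V_0\oplus V_1,\qquad V'=V_0'\oplus V_1'.
\]
In particular $d_{j-1}=\dim V=\dim V'=d_j$, so all these ranks are at most $D^2$. Moreover $A_{j-1}\Psi=R_{j-1}\Psi$ and $A_{j+1}\Psi=L_{j+1}\Psi$, so $A_{j-1}$ preserves $V$ and $A_{j+1}$ preserves $V'$.

On $V$, the operators $\Pi_0=1-L_j$ and $\Pi_1=L_j$ are the projections onto the two summands. Define $\Pi_e'$ in the same way from $R_j$. The component of \eqref{eq:off} along $\ket{1-e}_j$ reads
\[
(\Pi_eA_{j-1}+g\,\Pi_e'A_{j+1})\Phi_e=0 .
\]
If $\Phi_e\neq0$, it is an invertible matrix in bases of $V_e$ and $V_e'$. The last equation then says that $\Pi_eA_{j-1}|_{V_e}$ is similar to the transpose of $-g\,\Pi_e'A_{j+1}|_{V_e'}$. Taking traces and summing over $e$ gives
\[
\Tr(A_{j-1}|_V)=-g\Tr(A_{j+1}|_{V'}).
\]

Let $u_j$ be the Schmidt rank of $\Phi_1$. It is the Schmidt rank of $A_j\Psi$ at either of the cuts $(j-1,0)$ and $(j,0)$. The trace of a projector is its rank, so the two traces above are $u_{j-1}$ and $u_{j+1}$. Thus
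\begin{equation}
u_{j-1}=-g\,u_{j+1},\qquad u_j\in\{0,1,\dots,D^2\}.
\end{equation}
Given $j$, choose $m$ with $|g|^mD^2<1$, and take $J>|j|+2m$. Then $u_j=(-g)^mu_{j+2m}$ forces $u_j=0$. Hence $A_j\in\I$ for every $j$.

The other alternative in \eqref{eq:alt1} gives $F_j\in\I$ for every $j$. On the given ring, the range of $O_N$ is therefore spanned by $\ket{g_a}$ or by $\ket{g_f}$. Conditions \eqref{eq:inv} and \eqref{eq:zero} are symmetric in the two legs, so the same holds for $O_N^{\mathsf T}$. Thus $O_N\propto\ket{g_x}\bra{g_y}$ with $x,y\in\{a,f\}$. This proves Theorem~\ref{th:normal}. \qed

\paragraph{Proof of Theorem~\ref{th:all}.}
We use the canonical form of matrix product tensors \cite{PVWC,MPDO,RMP}. It writes a periodic MPO as $\Psi_N=\sum_b\mu_b\Psi_N^{(b)}$, with $\mu_b\ne0$ and with inequivalent normal tensors of a common period dividing $N$. There is a common injectivity length $\ell$, bounded in terms of $D$ and $P$, such that the spaces $\G_W^{(b)}$ are linearly independent for $|W|\ge\ell$.

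Fix $b$, and let $p$ be one of the generators $p_W$ of its ideal $\I^{(b)}$. On an interval of length $\ell$ choose an operator $X$ that equals $1$ on $\G^{(b)}$ and $0$ on all the other spaces $\G^{(b')}$. For large $N$ we can place two copies $X,X'$ so that the supports of $p,X,X'$ are separated by whole cells. Since $pXX'\Psi_N=0$, the commutation hypothesis gives
\[
\bigl(\delta(p)XX'+p\,\delta(X)X'+pX\delta(X')\bigr)\Psi_N=0 .
\]
Each term contains an undifferentiated $X$ or $X'$, so it annihilates $\Psi_N^{(b')}$ for $b'\neq b$. The last two terms also annihilate $\Psi_N^{(b)}$, because they contain $p$. What remains is $\delta(p)\Psi_N^{(b)}=0$. So $\I^{(b)}$ satisfies \eqref{eq:inv}, and Steps 2--5 show that $\Psi_N^{(b)}$ is a multiple of an operator in \eqref{eq:list}. \qed

\section{Spontaneous breaking and absence of dualities}
For $g\ge0$ the chain is frustration-free, and its ground space is spanned by $\ket{g_a}$ and $\ket{g_f}$. Indeed, the ranges of $A$ and $F$ give a basis of $\mathbb C^2$, and a zero-energy state is orthogonal to every word in this basis in which an $A$ is followed by an $F$. On a ring only the two constant words remain. Since $H_g\ge H_{af}$ and the kernels agree, the gap of $H_g$ is at least that of $H_{af}$.

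It was shown in \cite{source} that these two states generate inequivalent representations of the quasi-local algebra. Following that paper, we call a symmetry spontaneously broken if it takes one of them to a nonzero multiple of the other. Translations fix both states. Since $c\ne0$, each operator $\ket{g_x}\bra{g_y}$ takes both to nonzero multiples of $\ket{g_x}$. Theorem~\ref{th:normal} now gives the following strengthening of the result of \cite{source}.

\begin{corollary}
Let $g\ge0$, $g\ne1$ and $N\ge5\ell$. A normal MPO symmetry of $H_g$ is spontaneously broken if and only if it is non-invertible. Up to scale there are exactly four such symmetries, namely $S_a$, $S_f$, $S_aS_f$ and $S_fS_a$.
\end{corollary}

Periodic quantum cellular automata, including on-site unitaries and finite-depth circuits, are normal MPOs \cite{MPU}. So no symmetry of this kind accounts for the degeneracy. Spatial reflection combined with $Z^{\otimes N}$ does exchange the ground states, but it is not an MPO of bounded bond dimension.

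Next let $g\neq\pm1$ be arbitrary. Every normal MPO symmetry has rank $1$ or $2^N$, whereas a Kramers--Wannier operator has rank $2^{N-1}$. Dualities to other models are restricted too. Suppose that a periodic MPO $O$ satisfies $OH_g=H'O$ for some hermitian $H'$. Then $O^\dagger O$ is a periodic MPO that commutes with $H_g$, and Theorem~\ref{th:all} applies to it.

\begin{corollary}
For large $N$, the restriction of $O^\dagger O$ to the orthogonal complement of $\ket{g_a}$ and $\ket{g_f}$ is a function of the momentum alone.
\end{corollary}

In particular, $O$ cannot project onto the invariant sector of a nontrivial on-site symmetry, as the Kramers--Wannier map does. Since $H_1$ is gapped, the only gapless point at which the dualities sought in \cite{source} can occur is $g=-1$.

Finally, if $\ket\psi$ is a normal matrix product eigenstate, then $\ket\psi\bra\psi$ is a normal MPO symmetry with the same injectivity length.

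\begin{corollary}
For $g\ne\pm1$ and $N\ge5\ell$, the only normal matrix product eigenstates of $H_g$, at any energy, are the multiples of $\ket{g_a}$ and of $\ket{g_f}$.
\end{corollary}

\section{Outlook}
The translation and the two projectors of \cite{source} generate every periodic MPO symmetry of $H_g$ on long rings, for all $g\neq\pm1$. Three problems lie outside our proof.
\begin{enumerate}
\item At $g=\pm1$ the list \eqref{eq:list} is incomplete, and we have not determined the full one. The two kinds of string in \eqref{eq:string} then have equal weight and can cancel.
\item A boundary matrix inside the trace \eqref{eq:MPO} produces further conserved operators, such as the powers of $H_g$. We expect that adjoining $H_g$ to \eqref{eq:list} generates all of them.
\item For a general entangled projector in the Bravyi--Gosset family, the strings of Step 2 are themselves MPOs. Controlling them would extend the classification to those chains.
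\end{enumerate}

\end{document}
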